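\documentclass[a4paper,11pt]{article}
\usepackage{geometry,enumerate,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\mathbin{\#}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\aug}{aug}

\begin{document}

\title{Globular and cubical $\omega$-categories:\\
a short inductive proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Al-Agl, Brown and Steiner
that strict globular $\omega$-categories are equivalent to cubical
$\omega$-categories with connections. An induction on dimension takes
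the place of the theory of the full folding operation.
\end{abstract}

\tableofcontents

\section*{Introduction}

A strict higher category can be built from globes or from cubes. A
globular $\omega$-category $X$ has a cubical nerve $\lambda X$, and a
cubical $\omega$-category with connections $G$ has a globular part
$\gamma G$. Al-Agl, Brown and Steiner proved in \cite{ABS} that
\[
\lambda:\ \text{globular $\omega$-categories}\ \rightleftarrows\
\text{cubical $\omega$-categories with connections}\ :\gamma
\]
are inverse equivalences. Our purpose is to prove this theorem, with
the same axioms and the same functors, by a simpler method.

The theorem grew out of the work of Brown and Higgins on groupoids
\cite{BH81}. In dimension~2 it was observed by Spencer \cite{Sp} and
proved in detail by Brown and Mosa \cite{BM}, and dimension~3 was
reached by Al-Agl \cite{AA}. The general proof in \cite{ABS} uses an
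operation $\Phi_n$, a product of $n(n-1)/2$ elementary foldings
$\psi_k$, which turns an $n$-cube into a globe. The isomorphism
$G\to\lambda\gamma G$ is written down in terms of the $\Phi_n$, and the
hard part is to show that it is a morphism. This takes braid relations
among the $\psi_k$, a calculus of `generalised foldings', and a
comparison of the resulting expressions with pasting formulae.

The closest work to ours is that of Higgins \cite{Hi}. He showed that
thin elements and commutative shells can be treated with the partial
folding $\Psi=\psi_1\cdots\psi_{n-1}$, while regarding $\Phi_n$ as
necessary for the equivalence itself. Steiner later characterised
cubical nerves by means of thin fillers \cite{St06}. Recently Keidar
and Neuhauser \cite{KN} have proved an analogue of the theorem for
$(\infty,n)$-categories, also by an inductive argument. Their objects
carry from the outset an operation for every morphism between grids of
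cubes, whereas here we have only the operations and axioms listed in
Section~2.

We show that $\Psi$ is enough for the equivalence. For an $n$-cube $x$,
the cube $\Psi x$ is a homotopy relative to the boundary between two
$(n-1)$-cubes; we call such a cube a \emph{lens}. The main point is
that \emph{the $n$-dimensional lenses are the top cubes of a cubical
$(n-1)$-category}. This lets us prove by induction on $n$ that
$\gamma$ is full and faithful. A morphism given on globes extends to
lenses by the inductive hypothesis, and it extends from lenses to all
cubes by undoing $\Psi$. Since $\gamma\lambda X\cong X$, the theorem
follows. We never need $\Phi_n$, braid relations, generalised foldings
or a formula for $G\to\lambda\gamma G$.

Sections 1--3 define the categories and functors, and Section~4 shows
that $\gamma\lambda X\cong X$. Section~5 proves the few identities for
foldings that we use; these are known from \cite{BM,ABS,Hi}. The new
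argument is in Sections 6 and~7. The only result we quote is Steiner's
description of certain free $\omega$-categories (Theorem~\ref{free}).
It stands in for the pasting theory quoted in \cite{ABS}, and it is
used only for the nerve. That $\gamma$ is full and faithful is proved
directly from the axioms.

\section{$\omega$-categories and chain complexes}

An \emph{$\omega$-category} $X$ is always strict and globular. It has
sets of $n$-cells $X_n$, source and target maps
$d^-,d^+\colon X_n\to X_{n-1}$, identities $a\mapsto 1_a$, and
compositions $\cp_p$ on $X_n$ for $0\le p<n$, where $a\cp_p b$ is
defined when $(d^+)^{n-p}a=(d^-)^{n-p}b$. Identifying each $a$ with
$1_a$ gives the one-sorted form used in \cite{ABS,St04}. Two cells are
\emph{parallel} if they have the same source and the same target; any
two $0$-cells count as parallel.

We describe the $\omega$-categories of cubes as in \cite{St04}. By a
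\emph{complex} we mean a non-negatively graded augmented chain complex
of free abelian groups with a chosen basis. The augmentation $\aug$ is
taken to be zero in positive degrees. A morphism is an
augmentation-preserving chain map which takes basis elements to sums,
possibly empty, of basis elements. There is a functor $\nu$ from
complexes to $\omega$-categories. An $n$-cell of $\nu C$ is a sequence
$(c_0^-,c_0^+,\ldots,c_n^-,c_n^+)$, where $c_p^\alpha$ is a sum of
basis elements of degree $p$, such that
\[
\aug c_0^\alpha=1,\qquad \del c_{p+1}^\alpha=c_p^+-c_p^-,\qquad
c_n^-=c_n^+ .
\]
We call $c_n^\pm$ its \emph{top chain}. The operator $d^\alpha$ deletes
the last pair and replaces the previous pair by
$(c_{n-1}^\alpha,c_{n-1}^\alpha)$.

We need three kinds of complex. For a product $K$ of directed paths
$[0,m]$, let $C(K)$ be the tensor product of their cellular chain
complexes, and put $M(K)=\nu C(K)$. This is the chain complex
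description of the $\omega$-category $M(K)$ of \cite{ABS}. We write
$I=[0,1]$, so that $C(I)$ has basis $v^-,v^+,e$ with
$\del e=v^+-v^-$. Next, the \emph{globe} $D_n$ has one basis element
$u_n$ of degree $n$ and two basis elements $u_p^-,u_p^+$ of each degree
$p<n$; every basis element of degree $p+1$ has boundary $u_p^+-u_p^-$.
Finally, for $p<n$ the complex $D_{n,p}$ is formed from two copies of
$D_n$ by identifying $u_p^+$ in the first with $u_p^-$ in the second,
and identifying the two copies of $u_q^\alpha$ for $q<p$.

\begin{theorem}[Steiner]\label{free}
{\rm (i)} The $\omega$-category $M(K)$ is freely generated, dimension
by dimension, by its \emph{atoms}. There is one atom
$\langle\sigma\rangle$ for each cell $\sigma$ of $K$, it has top chain
$\sigma$, and inclusions of products of subpaths preserve atoms.

{\rm (ii)} The $\omega$-category $\nu D_n$ is free on one $n$-cell, and
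$\nu D_{n,p}$ is free on a $\cp_p$-composable pair of $n$-cells.
\end{theorem}

Part (i) is \cite[Theorem 6.1]{St04}, which applies by Proposition 3.7
and Examples 3.9 and 3.10 of that paper. Part (ii) is
\cite[Example 4.7 and Theorem 5.11]{St04}.

\begin{remark}\label{parallel}
The boundary map of $D_{n,p}$ is injective in degree $n$. Hence
parallel $n$-cells of $\nu D_{n,p}$ are equal.
\end{remark}

\section{Cubical $n$-categories with connections}

We recall the axioms from \cite[Section 2]{ABS}. For the induction we
also allow structures that stop at a finite dimension. Connections are
always included, and we leave them out of the name.

\begin{definition}
A \emph{cubical $\omega$-category} $G$ consists of sets $G_n$ of
$n$-cubes $(n\ge0)$, with faces $\del_i^\alpha\colon G_n\to G_{n-1}$,
degeneracies $\eps_i\colon G_{n-1}\to G_n$, connections
$\Gamma_i^\alpha\colon G_n\to G_{n+1}$ and partial compositions
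$\circ_i$ on $G_n$, for $1\le i\le n$ and $\alpha=\pm$. Each $\circ_i$
is the composition, in diagrammatic order, of a category with source
$\del_i^-$, target $\del_i^+$ and identities $\eps_i$. The unary
operations satisfy
\begin{gather*}
\del_i^\alpha\del_j^\beta=\del_{j-1}^\beta\del_i^\alpha\quad(i<j),
\qquad \eps_i\eps_j=\eps_{j+1}\eps_i\quad(i\le j),\\
\Gamma_i^\alpha\Gamma_j^\beta=\Gamma_{j+1}^\beta\Gamma_i^\alpha
\quad(i<j),\qquad
\Gamma_i^\alpha\Gamma_i^\alpha=\Gamma_{i+1}^\alpha\Gamma_i^\alpha,\\
\del_i^\alpha\eps_j=\begin{cases}
 \eps_{j-1}\del_i^\alpha&(i<j)\\ \id&(i=j)\\
 \eps_j\del_{i-1}^\alpha&(i>j),\end{cases}\qquad
\Gamma_i^\alpha\eps_j=\begin{cases}
 \eps_{j+1}\Gamma_i^\alpha&(i<j)\\ \eps_j\eps_j&(i=j)\\
 \eps_j\Gamma_{i-1}^\alpha&(i>j),\end{cases}\\
\del_i^\alpha\Gamma_j^\beta=\begin{cases}
 \Gamma_{j-1}^\beta\del_i^\alpha&(i<j)\\
 \id&(i=j,j+1;\ \alpha=\beta)\\
 \eps_j\del_j^\alpha&(i=j,j+1;\ \alpha=-\beta)\\
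 \Gamma_j^\beta\del_{i-1}^\alpha&(i>j+1).\end{cases}
\end{gather*}
They act on composites by
\begin{gather*}
\del_i^\alpha(a\circ_jb)=\begin{cases}
 \del_i^\alpha a\circ_{j-1}\del_i^\alpha b&(i<j)\\
 \del_i^\alpha a\circ_j\del_i^\alpha b&(i>j),\end{cases}\qquad
\eps_i(a\circ_jb)=\begin{cases}
 \eps_ia\circ_{j+1}\eps_ib&(i\le j)\\
 \eps_ia\circ_j\eps_ib&(i>j),\end{cases}\\
\Gamma_i^\alpha(a\circ_jb)=\begin{cases}
 \Gamma_i^\alpha a\circ_{j+1}\Gamma_i^\alpha b&(i<j)\\
 \Gamma_i^\alpha a\circ_j\Gamma_i^\alpha b&(i>j).\end{cases}
\end{gather*}
For $i\ne j$ there is the \emph{interchange law}
$(a\circ_ib)\circ_j(c\circ_id)=(a\circ_jc)\circ_i(b\circ_jd)$, whenever
both sides are defined. Thus a matrix of cubes, composable by $\circ_k$
along rows and by $\circ_{k+1}$ down columns, may be evaluated either
rows first or columns first. In this notation there are the
\emph{transport laws}
\begin{equation}\label{transport}
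\Gamma_k^+(a\circ_kb)=\begin{bmatrix}\Gamma_k^+a&\eps_ka\\
 \eps_{k+1}a&\Gamma_k^+b\end{bmatrix},\qquad
\Gamma_k^-(a\circ_kb)=\begin{bmatrix}\Gamma_k^-a&\eps_{k+1}b\\
 \eps_kb&\Gamma_k^-b\end{bmatrix},
\end{equation}
and finally there are the \emph{cancellation laws}
\begin{equation}\label{cancel}
\Gamma_k^+a\circ_k\Gamma_k^-a=\eps_{k+1}a,\qquad
\Gamma_k^+a\circ_{k+1}\Gamma_k^-a=\eps_ka.
\end{equation}

A \emph{cubical $n$-category} consists of sets $G_0,\ldots,G_n$ with
those operations and axioms that involve only dimensions at most $n$.
Morphisms preserve all the operations.
\end{definition}

The axioms are unchanged if we exchange the signs $+$ and $-$ and
reverse the order of every composite. We call this symmetry
\emph{duality}.

To define the nerve, note that $C([0,m])$ has no non-zero cycles of
positive degree. So a morphism $C(I^k)\to C([0,m])$ is determined by
its values on vertices, and every order-preserving map of vertices
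comes from such a morphism.

\begin{definition}
The \emph{cubical nerve} of an $\omega$-category $X$ is given by
\[(\lambda X)_n=\Hom[M(I^n),X].\]
The operations $\del_i^\alpha$, $\eps_i$, $\Gamma_i^+$, $\Gamma_i^-$,
$\circ_i$ are induced by the vertex maps
\[
v^\alpha\colon I^0\to I,\quad I\to I^0,\quad \min\colon I^2\to I,\quad
\max\colon I^2\to I,\quad (t\mapsto2t)\colon I\to[0,2]
\]
respectively, placed in position $i$ and tensored with identities.
\end{definition}

For $\circ_i$ we have used Theorem~\ref{free}(i), by which a pair
$(x,y)$ with $\del_i^+x=\del_i^-y$ is the same thing as a morphism
$M(I^{i-1}\times[0,2]\times I^{n-i})\to X$. The axioms which commute
operations in different coordinates hold in $\lambda X$ because the
tensor product is a functor. Each remaining axiom compares two
morphisms $C(I^k)\to C([0,m])$ with $k,m\le3$, tensored with
identities, and holds because they agree on vertices. Thus $\lambda X$
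is a cubical $\omega$-category.

\section{The globular part of a cubical $n$-category}

In this section we define $\gamma$. Let $G$ be a cubical $n$-category,
where $0\le n\le\omega$.

\begin{definition}
An $m$-cube $x$ is \emph{globular} if
$\del_i^\alpha x\in\im\eps_1^{i-1}$ for $1\le i\le m$ and $\alpha=\pm$.
The set of globular $m$-cubes is denoted $(\gamma G)_m$.
\end{definition}

If $\del_i^\alpha x=\eps_1^{i-1}y$, then applying
$(\del_1^\alpha)^{i-1}$ gives $y=(\del_1^\alpha)^ix$. So a globular
cube satisfies
\begin{equation}\label{globfaces}
\del_i^\alpha x=\eps_1^{i-1}(\del_1^\alpha)^ix .
\end{equation}

\begin{remark}\label{closed}
A composite $\eps_ka\circ_j\eps_kb$ is $\eps_ka$ if $j=k$, and is
otherwise $\eps_k$ of a composite of $a$ and $b$. Hence $\im\eps_k$ and
$\im\eps_1^r$ are closed under all compositions. Moreover
$\del_i^\alpha(x\circ_jy)$ is $\del_i^\alpha x$, or $\del_i^\alpha y$,
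or a composite of the two. So any condition of the form
$\del_i^\alpha x\in\im\eps_k$ or $\del_i^\alpha x\in\im\eps_1^r$ passes
from $x$ and $y$ to $x\circ_jy$.
\end{remark}

\begin{proposition}
The sets $(\gamma G)_m$ form a globular $n$-category $\gamma G$, with
$d^\alpha=\del_1^\alpha$, with $1_x=\eps_1x$, and with
$\cp_p=\circ_{m-p}$ on $m$-cells.
\end{proposition}

\begin{proof}
Globular cubes are closed under compositions by Remark~\ref{closed}.
They are closed under $\del_1^\beta$ and $\eps_1$ because
$\del_i^\alpha\del_1^\beta=\del_1^\beta\del_{i+1}^\alpha$ and
$\del_{i+1}^\alpha\eps_1=\eps_1\del_i^\alpha$. The cube
$d^\alpha d^\beta x=\del_1^\beta\del_2^\alpha x$ is independent of
$\beta$, since $\del_2^\alpha x\in\im\eps_1$. By \eqref{globfaces},
$x\circ_iy$ is defined exactly when $(d^+)^ix=(d^-)^iy$, and the
identities of $x$ for $\circ_i$ are the cubes $\eps_1^i(d^\alpha)^ix$.
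The other laws are instances of the cubical axioms.
\end{proof}

This is the same functor as in \cite{ABS}; see Remark~\ref{same}.

\section{The natural isomorphism $Q\colon X\to\gamma\lambda X$}

We now identify the globular cubes of a nerve. We use the collapse of a
cube onto a globe, which appears in \cite[Proposition 3.2]{ABS} as the
effect of $\Phi_n$. Here it is simply written down as a chain map.

Write $e^p$ for the $p$-th tensor power of $e$. Every basis element of
$C(I^n)$ other than $e^n$ is uniquely of the form
$\sigma\otimes v^\alpha\otimes e^p$. Define $q_n\colon C(I^n)\to D_n$ by
\[
q_n(e^n)=u_n,\qquad
q_n(\sigma\otimes v^\alpha\otimes e^p)=\aug(\sigma)\,u_p^\alpha .
\]
This is a morphism. Indeed, in the boundary of
$\sigma\otimes v^\alpha\otimes e^p$ the part coming from $\del\sigma$
is sent to zero, as are the parts coming from all factors of $e^p$
except the first. If $p>0$, the first factor contributes
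$\aug(\sigma)(u_{p-1}^+-u_{p-1}^-)$. The boundary of $e^n$ is treated
in the same way.

An $n$-cell $a$ of $X$ corresponds to a morphism $\nu D_n\to X$. Let
$Qa\in(\lambda X)_n$ be the composite of this morphism with $\nu q_n$.

\begin{theorem}\label{Q}
The maps $Q$ form a natural isomorphism $X\to\gamma\lambda X$.
\end{theorem}

\begin{proof}
Naturality is clear, and the formula for $q_n$ gives
\begin{equation}\label{Qfaces}
\del_i^\alpha Qa=\eps_1^{i-1}Q\bigl((d^\alpha)^ia\bigr),\qquad
\eps_1Qa=Q(1_a),\qquad (Qa)\langle e^n\rangle=a.
\end{equation}
(For the last equation, the generator is the only $n$-cell of $\nu D_n$
with top chain $u_n$.) So $Q$ takes values in $\gamma\lambda X$,
preserves sources, targets and identities, and is injective.

We show by induction on $n$ that every globular $n$-cube $x$ is in the
image of $Q$. This is clear for $n=0$. For $n>0$ we have
$\del_1^\alpha x=Qa^\alpha$ for some $(n-1)$-cells $a^-,a^+$, which are
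parallel because $Q$ is injective. The $(n-1)$-truncation of $\nu D_n$
is free on a parallel pair of $(n-1)$-cells, so $a^-$ and $a^+$ define
a morphism $h$ from it to the $(n-1)$-truncation of $X$. By
\eqref{globfaces},
\[
\del_i^\alpha x=\eps_1^{i-1}Q\bigl((d^\alpha)^{i-1}a^\alpha\bigr).
\]
Compare this with \eqref{Qfaces} for the generator of $\nu D_n$. We see
that $x$ agrees with $h\circ\nu q_n$ on the atoms of dimension less
than $n$, and hence on all cells of dimension less than $n$. In
particular the cell $a=x\langle e^n\rangle$ has $d^\alpha a=a^\alpha$.
Now $x$ and $Qa$ have the same faces and the same value on
$\langle e^n\rangle$. They therefore agree on all atoms, and $x=Qa$.

It remains to consider a composite $a\cp_pb$ of $n$-cells. We have
$Qa\cp_pQb=Qc$ for a unique $c$, and we show that $c=a\cp_pb$ by
induction on $n$. By naturality we may take $(a,b)$ to be the universal
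pair in $\nu D_{n,p}$. The cells $c$ and $a\cp_pb$ are parallel: this
is immediate if $p=n-1$, and follows from the inductive hypothesis if
$p<n-1$. By Remark~\ref{parallel} they are equal.
\end{proof}

\section{Foldings, compositions and connections}

From now on we work with the cubical axioms alone. The results of this
section can be found in \cite{BM}, in \cite[Sections 3, 5, 6, 8]{ABS}
and in \cite[Sections 1, 2]{Hi}. We include their proofs.

Let $1\le k<n$, and regard $(n-1)$-cubes as arrows of the category with
composition $\circ_k$, writing $1$ for any identity arrow. The
\emph{$k$-sides} of an $n$-cube $x$ (left, right, top and bottom) are
\[
(l,r,t,b)=(\del_k^-x,\ \del_k^+x,\ \del_{k+1}^-x,\ \del_{k+1}^+x).
\]
They form a \emph{frame}, by which we mean that $l\circ_kb$ and
$t\circ_kr$ are defined and have the same source and target. The cubes
$\eps_ka$, $\eps_{k+1}a$, $\Gamma_k^+a$, $\Gamma_k^-a$ have $k$-sides
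\[(a,a,1,1),\quad(1,1,a,a),\quad(1,a,1,a),\quad(a,1,a,1).\]
In a matrix, $\square$ denotes a cube $\eps_k\eps_kc=\eps_{k+1}\eps_kc$,
which is an identity in both directions.

\begin{definition}
For an $n$-cube $x$ with $k$-sides $(l,r,t,b)$, the \emph{folding}
$\psi_kx$ is
\[\psi_kx=\Gamma_k^+t\circ_{k+1}x\circ_{k+1}\Gamma_k^-b.\]
\end{definition}

This operation is self-dual. If $t$ and $b$ are identities then
$\psi_kx=x$.

\begin{proposition}\label{unfold}
For every frame $(l,r,t,b)$, the operation $\psi_k$ is a bijection from
the cubes with $k$-sides $(l,r,t,b)$ to the cubes with $k$-sides
$(l\circ_kb,\,t\circ_kr,\,1,\,1)$.
\end{proposition}

\begin{proof}
The map $x\mapsto\Gamma_k^+t\circ_{k+1}x$ takes cubes with sides
$(l,r,t,b)$ to cubes with sides $(l,\,t\circ_kr,\,1,\,b)$. The map
$y\mapsto y\circ_k(\Gamma_k^-t\circ_{k+1}\eps_kr)$ goes the other way.
The two round trips are
\[
\begin{bmatrix}\Gamma_k^+t&\Gamma_k^-t\\ x&\eps_kr\end{bmatrix}
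\qquad\text{and}\qquad
\begin{bmatrix}\square&\Gamma_k^+t\\
 y&\Gamma_k^-t\circ_{k+1}\eps_kr\end{bmatrix}.
\]
By \eqref{cancel}, the first matrix evaluated by rows is $x$, and the
second evaluated by columns is $y$. So the first map is a bijection.
Dually, $y\mapsto y\circ_{k+1}\Gamma_k^-b$ is a bijection from the
cubes with sides $(l,\,t\circ_kr,\,1,\,b)$ to those with sides
$(l\circ_kb,\,t\circ_kr,\,1,\,1)$.
\end{proof}

Next we record how $\psi_k$ interacts with the other operations. Part
(iv) is due to Higgins \cite[Lemma 2.3]{Hi}.

\begin{proposition}\label{rel}
\begin{enumerate}[\rm(i)]
\item Operations in other directions commute with $\psi_k$:
\begin{gather*}
\del_j^\alpha\psi_k=\psi_{k-1}\del_j^\alpha\quad(j<k),\qquad
\del_j^\alpha\psi_k=\psi_k\del_j^\alpha\quad(j>k+1),\\
\psi_k\eps_j=\eps_j\psi_{k-1}\quad(j<k),\qquad
\psi_k\Gamma_j^\alpha=\Gamma_j^\alpha\psi_{k-1}\quad(j<k-1),\\
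\psi_k(x\circ_jx')=\psi_kx\circ_j\psi_kx'\quad(j\ne k,k+1).
\end{gather*}
\item $\psi_k\eps_k=\psi_k\eps_{k+1}=\psi_k\Gamma_k^\alpha=\eps_k$.
\item Let $x$ and $x'$ have $k$-sides $(l,r,t,b)$ and $(l',r',t',b')$.
Whenever the left side is defined,
\begin{align*}
\psi_k(x\circ_kx')&=(\psi_kx\circ_{k+1}\eps_kb')\circ_k
 (\eps_kt\circ_{k+1}\psi_kx'),\\
\psi_k(x\circ_{k+1}x')&=(\eps_kl\circ_{k+1}\psi_kx')\circ_k
 (\psi_kx\circ_{k+1}\eps_kr').
\end{align*}
\item If $a$ has $k$-sides $(l,r,t,b)$, then
\[
\psi_k\psi_{k+1}\Gamma_k^+a=\eps_k(\Gamma_k^+t\circ_{k+1}a),\qquad
\psi_k\psi_{k+1}\Gamma_k^-a=\eps_k(a\circ_{k+1}\Gamma_k^-b).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the axioms, each of these operations commutes, with the stated
change of index, with $\circ_{k+1}$ and with
$\Gamma_k^{\pm}\del_{k+1}^{\mp}$.

(ii) The top and bottom of $\eps_ka$ are identities, so it is fixed by
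$\psi_k$. In the other cases, omitting an identity factor leaves
$\Gamma_k^+a\circ_{k+1}\Gamma_k^-a=\eps_ka$.

(iii) Consider the matrices
\[
\begin{bmatrix}
\Gamma_k^+t&\eps_kt\circ_{k+1}\Gamma_k^+t'\\ x&x'\\
\Gamma_k^-b\circ_{k+1}\eps_kb'&\Gamma_k^-b'\end{bmatrix},
\qquad
\begin{bmatrix}
\square&\Gamma_k^+t\\ \eps_kl&x\\ \Gamma_k^+t'&\Gamma_k^-b\\
x'&\eps_kr'\\ \Gamma_k^-b'&\square\end{bmatrix},
\]
where $t'=b$ in the second. Evaluation by columns gives the right
sides. Evaluation by rows gives the left sides, by \eqref{transport}
for the first matrix and \eqref{cancel} for the second.

(iv) Put $z=\Gamma_{k+1}^-\Gamma_k^+b$. Since
$\Gamma_{k+1}^+\Gamma_k^+=\Gamma_k^+\Gamma_k^+$, we have
\[
\psi_{k+1}\Gamma_k^+a
=\Gamma_{k+1}^+\Gamma_k^+t\circ_{k+2}\Gamma_k^+a\circ_{k+2}z
=\Gamma_k^+(\Gamma_k^+t\circ_{k+1}a)\circ_{k+2}z .
\]
By (i) and (ii), it suffices to show that $\psi_kz$ is an identity for
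$\circ_{k+2}$. The top and bottom of $z$ are $\Gamma_k^+b$ and
$\eps_{k+1}b$, so
\[
\psi_kz=\Gamma_{k+1}^+\Gamma_k^+b\circ_{k+1}\Gamma_{k+1}^-\Gamma_k^+b
 \circ_{k+1}\Gamma_k^-\eps_{k+1}b
=\eps_{k+2}\Gamma_k^+b\circ_{k+1}\eps_{k+2}\Gamma_k^-b,
\]
which is in $\im\eps_{k+2}$. The second formula is dual.
\end{proof}

\begin{definition}
On $n$-cubes, $n\ge1$, the \emph{partial folding} is
$\Psi=\psi_1\psi_2\cdots\psi_{n-1}$.
\end{definition}

\begin{proposition}\label{Psi}
\begin{enumerate}[\rm(i)]
\item An $n$-cube $x$ is determined by its faces together with $\Psi x$.
\item Globular cubes are fixed by every $\psi_k$, and so by $\Psi$.
\item Let $\theta\colon G_{n-1}\to G_n$ be $\eps_j$ or
$\Gamma_j^\alpha$. Then $\Psi\theta=\eps_1w$, where
$w\colon G_{n-1}\to G_{n-1}$ is given by a formula, independent of $G$,
in the operations of dimensions less than $n$.
\end{enumerate}
\end{proposition}

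\begin{proof}
(i) By Propositions \ref{unfold} and \ref{rel}(i), the faces of a cube
$y$ determine those of $\psi_ky$, and $\psi_k$ is injective on cubes
with given faces.

(ii) If $x$ is globular then
$\del_{k+1}^\alpha x\in\im\eps_1^k\subseteq\im\eps_k$.

(iii) Use Proposition~\ref{rel}(i) to move $\theta$ to the left, past
the $\psi_k$ with $k>j$ if $\theta=\eps_j$, and past those with $k>j+1$
if $\theta=\Gamma_j^\alpha$. If $\theta=\Gamma_j^\alpha$, then
Proposition~\ref{rel}(iv), or \ref{rel}(ii) when $j=n-1$, converts the
connection into $\eps_j$. Since $\psi_j\eps_j=\eps_j$, in every case we
obtain $\Psi\theta=\psi_1\cdots\psi_{j-1}\eps_jw$ with $w$ as stated.
Finally $\psi_1\cdots\psi_{j-1}\eps_j=\eps_1$ by
Proposition~\ref{rel}(ii).
\end{proof}

\section{The extension of morphisms from lenses to cubes}

In this section $G$ and $H$ are cubical $n$-categories with
$1\le n<\omega$, and $TG$ is the cubical $(n-1)$-category obtained by
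discarding $G_n$. We show that to extend a morphism $TG\to TH$ it is
enough to define it on lenses.

\begin{definition}
For $1\le k\le n$ let
\[
G_n^{(k)}=\{\,x\in G_n:\del_j^\alpha x\in\im\eps_k
 \text{ for all $j>k$ and $\alpha=\pm$}\,\}.
\]
The members of $G_n^{(1)}$ are called \emph{lenses}.
\end{definition}

We have $G_n^{(n)}=G_n$. The set $G_n^{(k)}$ contains $\eps_kG_{n-1}$,
and it is closed under compositions by Remark~\ref{closed}. Also
\begin{equation}\label{descend}
\psi_k\bigl(G_n^{(k+1)}\bigr)\subseteq G_n^{(k)},
\end{equation}
because $\del_{k+1}^\alpha\psi_kx$ is always in $\im\eps_k$, while for
$x\in G_n^{(k+1)}$ and $j>k+1$ we have
$\del_j^\alpha\psi_kx=\psi_k\del_j^\alpha x\in\im\psi_k\eps_{k+1}
=\im\eps_k$.

\begin{definition}
Let $f\colon TG\to TH$ be a morphism. A function
$g\colon G_n^{(k)}\to H_n$ is \emph{compatible} with $f$ if
\[
\del_j^\alpha g=f\del_j^\alpha,\qquad
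g(x\circ_jx')=gx\circ_jgx',\qquad g\eps_k=\eps_kf
\]
for all $j$ and $\alpha$ and all composable $x,x'$ in $G_n^{(k)}$.
\end{definition}

The next proof goes through the foldings one at a time. It is modelled
on Higgins's proof that composites of thin elements are thin
\cite[Proposition 2.2]{Hi}.

\begin{proposition}\label{extend}
Let $f\colon TG\to TH$ be a morphism, and let
$g\colon G_n^{(1)}\to H_n$ be compatible with $f$. Then $f$ extends to
a morphism $F\colon G\to H$ such that $\Psi F=g\Psi$ on $G_n$.
\end{proposition}

\begin{proof}
Starting from $g_1=g$, we construct compatible functions
$g_k\colon G_n^{(k)}\to H_n$ such that
\begin{equation}\label{step}
\psi_kg_{k+1}=g_k\psi_k .
\end{equation}
Suppose that $g_k$ is given, with $k<n$, and let $x\in G_n^{(k+1)}$
have $k$-sides $(l,r,t,b)$. By \eqref{descend} the cube $g_k\psi_kx$ is
defined, and its $k$-sides are $(fl\circ_kfb,\,ft\circ_kfr,\,1,\,1)$.
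By Proposition~\ref{unfold} there is a unique cube $y$ with $k$-sides
$(fl,fr,ft,fb)$ and with $\psi_ky=g_k\psi_kx$. Put $g_{k+1}x=y$. We
check each of the three conditions for compatibility by comparing sides
and foldings, which suffices by Proposition~\ref{unfold}.

\emph{Faces.} For $j=k,k+1$ we have $\del_j^\alpha y=f\del_j^\alpha x$
by construction. Otherwise put $m=k-1$ if $j<k$, and $m=k$ if $j>k+1$.
The $m$-sides of $\del_j^\alpha y$ are faces of the $k$-sides of $y$,
so they equal the $m$-sides of $f\del_j^\alpha x$. By
Proposition~\ref{rel}(i),
\[
\psi_m\del_j^\alpha y=\del_j^\alpha g_k\psi_kx
=f\del_j^\alpha\psi_kx=\psi_mf\del_j^\alpha x .
\]

\emph{Compositions.} It follows that $g_{k+1}x\circ_jg_{k+1}x'$ is
defined whenever $x\circ_jx'$ is, and that it has the same faces as
$g_{k+1}(x\circ_jx')$. Parts (i) and (iii) of Proposition~\ref{rel}
express $\psi_k(x\circ_jx')$ as a composite of $\psi_kx$, $\psi_kx'$
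and cubes $\eps_kc$, where $c$ is a face of $x$ or $x'$. All these
factors are in $G_n^{(k)}$. As $g_k$ is compatible, it carries this
composite to the corresponding composite for $g_{k+1}x$ and
$g_{k+1}x'$. Therefore
\[
\psi_kg_{k+1}(x\circ_jx')=g_k\psi_k(x\circ_jx')
=\psi_k(g_{k+1}x\circ_jg_{k+1}x').
\]

\emph{The degeneracy $\eps_{k+1}$.} The cubes $g_{k+1}\eps_{k+1}a$ and
$\eps_{k+1}fa$ have the same faces, and by Proposition~\ref{rel}(ii)
the operation $\psi_k$ takes both to $\eps_kfa$.

This completes the construction. Let $F$ be $g_n$ in dimension $n$ and
$f$ in lower dimensions. Then $F$ preserves faces and compositions, and
$\Psi F=g\Psi$ by \eqref{step}. Let $\theta\colon G_{n-1}\to G_n$ be a
degeneracy or a connection. The cubes $F\theta a$ and $\theta fa$ have
the same faces, because the axioms express $\del_i^\alpha\theta$ by
operations of dimensions less than $n$. With $w$ as in
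Proposition~\ref{Psi}(iii),
\[
\Psi F\theta a=g\eps_1wa=\eps_1fwa=\eps_1wfa=\Psi\theta fa .
\]
Hence $F\theta a=\theta fa$ by Proposition~\ref{Psi}(i), and $F$ is a
morphism.
\end{proof}

\section{The natural isomorphism $B\colon G\to\lambda\gamma G$}

We now organise the lenses into a cubical category of lower dimension,
so that the compatible function required in Proposition~\ref{extend}
can be obtained by induction.

Let $G$ be a cubical $n$-category with $1\le n<\omega$. As in
\cite{BH87} and \cite[Section 10]{ABS}, there is a cubical
$(n-1)$-category of paths $PG$, with $(PG)_r=G_{r+1}$, whose operations
with index $i$ are the operations of $G$ with index $i+1$. The axioms
say that the unused operations
\[
\del_1^\alpha\colon PG\to TG,\qquad \eps_1\colon TG\to PG,\qquad
\circ_1\colon PG\times_{TG}PG\to PG
\]
are morphisms of cubical $(n-1)$-categories. Here the pull-back
consists of the pairs $(x,y)$ with $\del_1^+x=\del_1^-y$, and its
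operations act componentwise.

\begin{definition}
The \emph{cubical $(n-1)$-category of lenses} $LG\subseteq PG$ is given
by
\[
(LG)_{n-1}=G_n^{(1)},\qquad (LG)_r=\eps_1G_r\quad(r<n-1).
\]
\end{definition}

This is closed under the operations of $PG$. Indeed, it contains the
image of the morphism $\eps_1\colon TG\to PG$ and coincides with that
image below the top dimension; the faces in $PG$ of a lens lie in
$\im\eps_1$; and composites of lenses are lenses. It is also closed
under $\circ_1$. So we have morphisms
\begin{equation}\label{internal}
\del_1^\alpha\colon LG\to TG,\qquad \eps_1\colon TG\to LG,\qquad
\circ_1\colon LG\times_{TG}LG\to LG .
\end{equation}

\begin{proposition}\label{globlens}
A cube of $LG$ is globular in $LG$ if and only if it is globular in
$G$. Every morphism $\varphi\colon\gamma G\to\gamma H$ restricts to a
morphism $\gamma LG\to\gamma LH$.
\end{proposition}

\begin{proof}
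A cube $x\in(LG)_r$ is globular in $LG$ when, for $1\le i\le r$,
\[
\del_{i+1}^\alpha x\in\eps_2^{i-1}(LG)_{r-i}
=\eps_2^{i-1}\eps_1G_{r-i}=\eps_1^iG_{r-i}.
\]
This is the condition for $x$ to be globular in $G$. Since globular
$n$-cubes are lenses, it follows that $(\gamma LG)_{n-1}=(\gamma G)_n$
and $(\gamma LG)_r=\eps_1(\gamma G)_r$ for $r<n-1$. So $\varphi$ maps
$\gamma LG$ into $\gamma LH$. In $\gamma LG$ the sources and targets
are given by $\del_2^\alpha=\eps_1(\del_1^\alpha)^2$, the identities by
$\eps_2$, which equals $\eps_1$ on $\im\eps_1$, and the compositions by
the $\circ_{i+1}$. These are all built from operations of $\gamma G$,
so $\varphi$ preserves them.
\end{proof}

\begin{theorem}\label{ff}
Let $G$ and $H$ be cubical $n$-categories, where $0\le n\le\omega$.
Then every morphism $\varphi\colon\gamma G\to\gamma H$ extends uniquely
to a morphism $G\to H$.
\end{theorem}

\begin{proof}
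For finite $n$ we use induction, for all $G$ and $H$ at once. The case
$n=0$ is trivial, so let $n\ge1$. The restrictions of $\varphi$ to
$\gamma TG$ and $\gamma LG$ extend, by the inductive hypothesis, to
unique morphisms
\[f\colon TG\to TH,\qquad g\colon LG\to LH .\]
We claim that
\[
\del_1^\alpha g=f\del_1^\alpha,\qquad g\eps_1=\eps_1f,\qquad
g(x\circ_1y)=gx\circ_1gy ,
\]
where the first equation ensures that the last composite is defined. By
\eqref{internal}, these are equations between morphisms of cubical
$(n-1)$-categories, with domains $LG$, $TG$ and $LG\times_{TG}LG$
respectively. They hold on globular cubes, because there $f$ and $g$
are both given by $\varphi$; note that a globular cube of the pull-back
is a pair of globular cubes. By the uniqueness in the inductive
hypothesis, they hold everywhere.

Being a morphism $LG\to LH$, the map $g$ also preserves $\circ_j$ and
$\del_j^\alpha$ for $j\ge2$. For a lens $x$ and $j\ge2$ we can write
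$\del_j^\alpha x=\eps_1c$, and then
\[\del_j^\alpha gx=g\eps_1c=\eps_1fc=f\del_j^\alpha x.\]
So $g\colon G_n^{(1)}\to H_n$ is compatible with $f$, and
Proposition~\ref{extend} gives a morphism $F\colon G\to H$ extending
$f$. If $x$ is a globular $n$-cube then so is $Fx$, and
Proposition~\ref{Psi}(ii) gives
\[Fx=\Psi Fx=g\Psi x=gx=\varphi x .\]
Thus $F$ extends $\varphi$.

Let $F'$ be any extension of $\varphi$. It restricts to morphisms
$TG\to TH$ and $LG\to LH$, which must be $f$ and $g$. For $x\in G_n$
the cube $\Psi x$ is a lens by \eqref{descend}, so
$\Psi F'x=F'\Psi x=g\Psi x=\Psi Fx$. Since $F'x$ and $Fx$ have the same
faces, they are equal by Proposition~\ref{Psi}(i).

For $n=\omega$, extend $\varphi$ on each finite truncation. By
uniqueness these extensions agree with one another, and together they
form the unique extension of $\varphi$.
\end{proof}

We can now deduce the theorem of Al-Agl, Brown and Steiner.

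\begin{theorem}\label{main}
The functors $\lambda$ and $\gamma$ are inverse equivalences between
the category of $\omega$-categories and the category of cubical
$\omega$-categories with connections.
\end{theorem}

\begin{proof}
Theorem~\ref{Q} gives a natural isomorphism
$Q\colon X\to\gamma\lambda X$. By Theorem~\ref{ff} the functor $\gamma$
is full and faithful. So for each $G$ there is a unique morphism
$B\colon G\to\lambda\gamma G$ such that
\[\gamma B=Q\colon\gamma G\to\gamma\lambda\gamma G .\]
It is an isomorphism because full and faithful functors reflect
isomorphisms, and it is natural because $Q$ is natural and $\gamma$ is
faithful.
\end{proof}

The equation $\gamma B=Q$ is a triangle identity, so this is an adjoint
equivalence with unit $B$ and counit $Q^{-1}$. Using truncated nerves,
the same proof shows that globular and cubical $n$-categories are
equivalent for each finite $n$.

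\begin{remark}\label{same}
In \cite{ABS} the $n$-cells of $\gamma G$ are introduced as the image
of $\Phi_n=\psi_1(\psi_2\psi_1)\cdots(\psi_{n-1}\cdots\psi_1)$. To
confirm that Theorem~\ref{main} concerns the same functor, we check
that this image is the set of globular $n$-cubes. Globular cubes are
fixed by $\Phi_n$, by Proposition~\ref{Psi}(ii). Conversely, we have
$\del_{k+1}^\alpha\psi_k=\eps_k\del_k^\alpha\del_{k+1}^\alpha$, so by
Proposition~\ref{rel}(i) and induction on $m$ the operation
$\del_m^\alpha\psi_{m-1}\cdots\psi_1$ takes values in
$\im\eps_1^{m-1}$. The factors of $\Phi_n$ to the left of the block
$\psi_{m-1}\cdots\psi_1$ are foldings $\psi_k$ with $k\le m-2$. They
commute with $\del_m^\alpha$, and they fix the members of
$\im\eps_1^{m-1}\subseteq\im\eps_k$. Hence every cube $\Phi_nx$ is
globular.
\end{remark}

\end{document}
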